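\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Trimming of Intervals,\\ with a Short Proof of the Approximation Scheme for Sliding Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erlebach, Hagerup, Jansen, Minzlaff and Wolff gave a polynomial-time
approximation scheme for labeling weighted points with sliding labels of
unit height and arbitrary lengths. Their proof passes through planar
graphs and domino treewidth. We give a short, self-contained proof, with
the same time bound, that needs neither. It rests on one fact about
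weighted intervals: if no point lies in more than $k$ of them, then
deleting at most a $1/t$ fraction of the weight leaves no chain of $t^k$
abutting intervals. By the same kind of counting we also reprove their
trimming theorem for tree decompositions of bounded width and elongation,
including its explicit bound.
\end{abstract}

\section{Introduction}

\subsection{Graph Trimming}
To trim a graph is to destroy its long paths by deleting vertices of
little weight. The notion is due to Erlebach et al.~\cite{EHJMW08}.
All weights in this paper are nonnegative, and $w(A)$ is the total weight
of a set~$A$.

\begin{definition}
A set $U$ of vertices of a weighted graph $G=(V,E)$ is a
\emph{$(t,g)$-trimming} if $w(U)\le w(V)/t$ and no simple path in $G-U$
has more than $g$ edges. A family of graphs is \emph{trimmable} if for
every $t$ there is a $g$ such that all its members, however weighted, have
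$(t,g)$-trimmings.
\end{definition}

\begin{definition}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B(x)\subseteq V$
to each node $x$ of a tree, so that adjacent vertices share a bag and the
nodes whose bags contain any given vertex form a nonempty subtree. Its
\emph{width} is the largest size of a bag minus one, and its
\emph{elongation} is the largest diameter of one of these subtrees.
\end{definition}

Erlebach et al.\ show that bounded width and bounded elongation together
imply trimmability, and they deduce that planar graphs of bounded degree
are trimmable. Dvo\v{r}\'ak and Sereni~\cite{DS20} later proved that in a
graph of bounded treewidth one can delete a $1/t$ fraction of the weight
so as to leave bounded treedepth, and hence no long path. Thus the
condition on the elongation is not needed for trimmability as such. See
Hodor et al.~\cite{HLMR26} for recent quantitative results.

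We observe that for map labeling it is enough to trim intervals on a
line, which takes two paragraphs (Theorem~\ref{thm:int}). The plan of
deleting every $t$th layer and recursing on a smaller clique number is
that of Dvo\v{r}\'ak and Sereni \cite[Theorem~28]{DS20}, who use
breadth-first layers in a chordal graph. Here the layers are supplied by a
maximal set of points, and the recursion bounds the length of a chain
directly. Section~\ref{sec:trim} also contains a short proof of the
theorem on width and elongation, which the application no longer needs.

\subsection{Label Placement}
We are given $n$ weighted points, each with a label length. We wish to
attach nonoverlapping rectangular labels of height~1 to a subset of the
points of maximum weight. In the model 1SH a point must lie on the bottom
edge of its label, in 2SH on the bottom or top edge, and in 4S anywhere on
the boundary.

Polynomial-time approximation schemes (PTASs) were found by Agarwal et
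al.~\cite{AKS98} for labels with finitely many positions and by van
Kreveld et al.~\cite{KSW99} for sliding labels of equal weight. Poon et
al.~\cite{PSSUW03} asked about sliding labels with arbitrary weights and
lengths. The answer is the main theorem of Erlebach et al.~\cite{EHJMW08}:
for $0<\eps\le1$, a $(1-\eps)$-approximate 1SH-labeling can be found in
$n^{t^{O(t)}}$ time, where $t=2/\eps$. They also extend the scheme to 2SH
and~4S. The journal version~\cite{EHJMW10} adds a trimming theorem for
directed graphs and allows labels of different heights, provided that the
ratios of the heights or of the lengths are bounded. We do not treat these
additions.

The proof in~\cite{EHJMW08} defines a dependency graph on the labels and
shows by a geometric case analysis that it is planar and of bounded
degree. The graph is then trimmed by combining Baker's
layering~\cite{Baker94}, the treewidth bound for $k$-outerplanar graphs,
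Bodlaender's theorem on domino treewidth~\cite{Bod99} and the theorem on
width and elongation. This reduces the problem to one with finitely many
positions, which is handed to an adaptation of the scheme
of~\cite{AKS98}.

In Section~\ref{sec:label} we prove the same theorem with none of these
graph-theoretic steps, and without appeal to any other result. The idea is
to cut the plane into horizontal strips \emph{before} discretizing. Within
a strip a vertical line meets few labels, so we may forget the
$y$-coordinates and trim the projections of the labels as intervals. The
other ingredients are known. From~\cite{EHJMW08} we keep the idea of
trimming a labeling and then pushing its labels left toward stopping
lines. The strips and the dynamic program are the shifting technique of
Hochbaum and Maass~\cite{HM85} and Baker~\cite{Baker94}, as applied to
labels in~\cite{AKS98}. Recursive deleting and shifting was also used to
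discretize rectangle packings by G\'alvez et al.~\cite{GGHIKW17}.

\section{Trimming of Intervals and Graphs}
\label{sec:trim}

Let $S$ be a finite set of real numbers. An \emph{interval} is a nonempty
set of consecutive elements of~$S$. A family of intervals, in which
repetitions are allowed, has \emph{ply} at most $k$ if no element of $S$
lies in more than $k$ of its members. A \emph{chain} is a sequence of
intervals, each of which begins with the element of $S$ that follows the
last element of the interval before it.

\begin{theorem}
\label{thm:int}
Let $k\ge0$ and $t\ge1$ be integers. Every finite family $F$ of weighted
intervals of ply at most $k$ has a subfamily $U$ with $w(U)\le w(F)/t$
such that every chain in $F\setminus U$ has fewer than $t^k$ members.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ the family is empty. For $k\ge1$, let
$X=\{x_1<x_2<\dots<x_r\}$ be an inclusion-maximal subset of $\bigcup F$ of
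which no member of $F$ contains two elements. Let $F_1$ consist of the
members of $F$ that meet $X$, and put $F_0=F\setminus F_1$. By the
maximality of $X$, every element of $\bigcup F$ lies in a member
of~$F_1$. Hence $F_0$ has ply at most $k-1$, and induction yields a
subfamily $U_0$ of~$F_0$. Each member of $F_1$ contains exactly one~$x_i$.
So for some $j$ the family $U_1$ of those that contain an $x_i$ with
$i\equiv j\pmod t$ has weight at most $w(F_1)/t$. Then $U=U_0\cup U_1$ has
weight at most $w(F)/t$.

The union of a chain in $F\setminus U$ is an interval that contains no
$x_i$ with $i\equiv j\pmod t$, and therefore contains at most $t-1$
elements of~$X$. Thus at most $t-1$ members of the chain belong to~$F_1$.
They split the rest into at most $t$ chains in $F_0\setminus U_0$, so the
chain has at most $(t-1)+t(t^{k-1}-1)=t^k-1$ members.
\end{proof}

Theorem~\ref{thm:int} is all that Section~\ref{sec:label} needs. In the
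rest of this section we apply the same count to paths in graphs.

\begin{theorem}
\label{thm:graph}
Let $k,s\ge1$ and $t\ge2$ be integers and put $h=s(t-1)$. Every weighted
graph with a tree decomposition of width at most $k$ and elongation at
most $s$ has a $(t,(k+2)^h)$-trimming. In particular, bounded width and
bounded elongation together imply trimmability.
\end{theorem}

\begin{proof}
Root the tree, and let the \emph{level} $\lambda(v)$ of a vertex $v$ be
the least depth of a node whose bag contains~$v$. For some $j$ the set
$U=\{v:\lfloor\lambda(v)/s\rfloor\equiv j\pmod t\}$ has at most a $1/t$
fraction of the weight. The levels of adjacent vertices differ by at
most~$s$, so at most $h$ levels occur on a simple path that avoids~$U$.

For any simple path $R$, the nodes whose bags meet $R$ form a subtree. If
$x_R$ is its root, the vertices of least level on $R$ are exactly those in
$B(x_R)$. Removing these at most $k+1$ vertices leaves at most $k+2$
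paths, each with fewer levels. By induction, a simple path with at most
$i$ levels has at most $(k+2)^i-1$ vertices.
\end{proof}

For some values of the parameters, the explicit bound in~\cite{EHJMW08} is
smaller than $(k+2)^h$. It is recovered by counting a little more
carefully.

\begin{corollary}[\cite{EHJMW08}]
Let $k,s\ge0$ and $t\ge2$ be integers and $d=(s+1)t-2$. Put $a=k+1$ if
$s\ge2$ and $a=\lceil k/2\rceil$ otherwise. A weighted graph with a tree
decomposition of width $k$ and elongation $s$ has a $(t,g)$-trimming with
$g=(k+1)(2d+1)$ if $a\le1$ and $g=(k+1)(a^d(a+1)-2)/(a-1)$ if $a\ge2$.
\end{corollary}

\begin{proof}
If $k=0$ or $s=0$, every component lies in one bag and the empty set will
do. Otherwise $g=(k+1)\bigl(1+(a+1)\sum_{i=0}^{d-1}a^i\bigr)$. Take $U$ as
above and a simple path $\pi$ that avoids it. Dismantle $\pi$ in rounds,
in each round removing from every remaining piece its vertices of least
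level. If $c_i$ pieces are left after $i$ rounds, then $c_0=1$,
$c_1\le k+2$, and $\pi$ has at most $(k+1)(c_0+\dots+c_{h-1})$ vertices.

A piece $R\ne\pi$ has $e\in\{1,2\}$ outside neighbors on~$\pi$. Each of
them shares a bag with a vertex of $R$ and has smaller level than all
vertices of~$R$. It therefore lies in the bags of $x_R$ and of its parent.
So $R$ loses at most $k+1-e$ vertices and leaves at most $k+2-e\le k+1$
pieces. For $s\ge2$ this gives $c_i\le(a+1)a^{i-1}$ for $i\ge1$, which
suffices since $h-1\le d$.

For $s=1$ the outside neighbors lie in no third bag. Hence the ends of $R$
next to them belong to $B(x_R)$ and are removed, and $R$ leaves at most
$k+2-2e$ pieces. If $k\ge3$, then $k\le2a\le a^2$, so
$c_i\le(k+2)k^{i-1}\le(a+1)a^{2i-1}$ for $i\ge1$, which suffices since
$2h=d$. If $k\le2$, only the at most two pieces with $e=1$ leave anything.
Then $c_i\le4$ for all $i$, and $4h\le2d+1$.
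\end{proof}

\section{Labeling Weighted Points with Sliding Labels}
\label{sec:label}

We first fix the terminology for all three models. As usual, an arithmetic
operation, a comparison or a rounding to an integer counts as one step.

\begin{definition}
An \emph{instance} consists of a set $P\subseteq\R^2$ of $n\ge2$ points
$p=(p_x,p_y)$, each with a length $l(p)>0$ and a weight $w(p)\ge0$. A
\emph{label} of $p$ is a rectangle $[x,x+l(p)]\times[y,y+1]$ that has $p$
on its boundary in a place allowed by the model. Its weight is $w(p)$. A
\emph{labeling} is a set of labels of distinct points with pairwise
disjoint interiors. Its \emph{thickness} is the largest number of its
labels that meet one vertical line.
\end{definition}

The \emph{stopping positions} are the extreme positions of the left edges,
\[
S=\{p_x-l(p):p\in P\}\cup\{p_x:p\in P\}.
\]
For an integer $g\ge1$, let $M_g$ be the set of all sums of one element of
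$S$ and fewer than $g$ label lengths. It has at most $2(n+1)^g$ elements
and can be listed in $n^{O(g)}$ time.

Suppose that we push the labels of a labeling to the left, one after
another, until the left edge of each reaches a stopping position or runs
into another label. The final position of a label is then a stopping
position plus the lengths of a sequence of labels that touch each other.
Such a sequence was a chain even before the pushing, so
Theorem~\ref{thm:int} lets us keep it short.

\begin{lemma}
\label{lem:push}
Let $k,t\ge1$ be integers, $g=t^k$, and let $L$ be a labeling of thickness
at most~$k$. By dropping labels of total weight at most $w(L)/t$ and
sliding the others horizontally, we can turn $L$ into a labeling, in the
same model, whose left edges all have $x$-coordinates in~$M_g$.
\end{lemma}

\begin{proof}
For each labeled point $p$, let $z(p)$ be the $x$-coordinate of the left
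edge of its label, and let $J(p)=S\cap[z(p),z(p)+l(p)]$. This set contains
$p_x$, so it is an interval of $S$, and we give it the weight $w(p)$.
These intervals have ply at most~$k$. Drop the labels whose intervals are
deleted by Theorem~\ref{thm:int}, and let $Q$ be the set of points that
are still labeled.

For $p,q\in Q$, write $p\prec q$ if $z(p)+l(p)\le z(q)$ and the $y$-ranges
of the two labels have intersecting interiors. Let $\sigma(q)$ be the
largest element of $S$ that is at most $z(q)$. In order of increasing
$z(q)$, define new positions
\[
z'(q)=\max\bigl(\{\sigma(q)\}\cup\{z'(p)+l(p):p\prec q\}\bigr).
\]
By induction, $q_x-l(q)\le\sigma(q)\le z'(q)\le z(q)\le q_x$. Thus a point
on the top or bottom edge of its label stays on that edge. If $q$ is on
the left or right edge, then $z(q)\in S$ and the label does not move. Two
labels whose $y$-ranges have intersecting interiors are related by
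$\prec$, so by the definition of $z'$ they do not overlap. Hence $z'$
defines a labeling.

If $z'(q)>\sigma(q)$, there is a $p\prec q$ with
\[
\sigma(q)<z'(q)=z'(p)+l(p)\le z(p)+l(p)\le z(q).
\]
Then $[z(p)+l(p),z(q)]$ contains no element of $S$, which means that
$J(p),J(q)$ is a chain. Repeating this step with $p$ in place of $q$, and
so on, we obtain a chain $J(p_1),\dots,J(p_m)$ with $p_m=q$ and
\[
z'(q)=\sigma(p_1)+l(p_1)+\dots+l(p_{m-1}).
\]
If $z'(q)=\sigma(q)$, the same holds with $m=1$. Since $m<g$ by
Theorem~\ref{thm:int}, we have $z'(q)\in M_g$.
\end{proof}

With finitely many positions and small thickness, a standard sweep finds
an exact optimum.

\begin{lemma}
\label{lem:sweep}
Let $k\ge1$, and let $C$ be a set of $N$ labels such that every labeling
contained in $C$ has thickness at most~$k$. A labeling $L\subseteq C$ of
maximum weight can be computed in $(N+1)^{O(k)}$ time.
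\end{lemma}

\begin{proof}
Let $x_1<\dots<x_m$ be the $x$-coordinates of the left edges, and let
$C_i$ be the set of labels in $C$ that meet the line $x=x_i$. Each label
belongs to $C_i$ for a range of consecutive indices~$i$. Two labels that
overlap or belong to the same point intersect, so they lie together in
some~$C_i$. Hence $L\subseteq C$ is a labeling exactly if each $L\cap C_i$
is one.

Form a layered graph whose $i$th layer has a node for each labeling
$A\subseteq C_i$. There are at most $(N+1)^k$ such nodes, as $|A|\le k$.
Give the node the weight of those labels in $A$ whose left edge is
at~$x_i$. Join $A$ in layer $i$ to $A'$ in layer $i+1$ if
$A\cap C_{i+1}=A'\cap C_i$. The map $L\mapsto(L\cap C_1,\dots,L\cap C_m)$
is a weight-preserving bijection from the labelings in $C$ to the paths
with one node in each layer. A heaviest such path is found layer by layer.
\end{proof}

\begin{theorem}
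\label{thm:main}
Let $0<\eps\le1$ and $t=\lceil2/\eps\rceil$. For every instance with $n$
points, a 1SH-labeling of at least $1-\eps$ times the optimal weight can
be computed in $n^{O(t^{2t+1})}=n^{t^{O(t)}}$ time. Thus weighted
unit-height 1SH-labeling has a PTAS.
\end{theorem}

\begin{proof}
Put $k=2t$ and $g=t^k$, and call $\lfloor p_y\rfloor$ the \emph{row}
of~$p$. For $j\in\{0,\dots,t-1\}$, discard the points whose row is
congruent to $j$ modulo~$t$. The others fall into \emph{strips} of $t-1$
consecutive rows. Labels of points in different strips cannot overlap. In
any labeling, the labels of one row have $x$-ranges with disjoint
interiors, so a vertical line meets at most two of them. Every labeling of
a strip therefore has thickness at most~$k$.

For each nonempty strip, apply Lemma~\ref{lem:sweep} to the set of all
labels of its points with left edge in~$M_g$, and take the union of the
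results. Output the heaviest of the $t$ labelings obtained for the
different values of~$j$. This takes at most $tn$ applications of the
lemma, each with $N\le n|M_g|=n^{O(g)}$, and so $n^{O(kg)}$ time in all.

Let $L^*$ be an optimal labeling. For some $j$, the discarded points
account for at most $w(L^*)/t$ of its weight. Applying
Lemma~\ref{lem:push} to the remainder of $L^*$, strip by strip, shows that
the labeling computed for this $j$ has weight at least
$(1-1/t)^2w(L^*)\ge(1-\eps)w(L^*)$.
\end{proof}

The other two models need no further trimming, because all labels have the
same height.

\begin{corollary}
Weighted unit-height 2SH-labeling and 4S-labeling have PTASs with running
time $n^{t^{O(t)}}$, where $t=\lceil2/\eps\rceil$.
\end{corollary}

\begin{proof}
Let $Y=\{p_y+i:p\in P,\ i\in\Z\}$. In an optimal labeling, round the
$y$-coordinate of every bottom edge down to the nearest element of~$Y$.
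This rounding is monotone and commutes with adding~1, so it creates no
overlap. A label with its point on the top or bottom edge does not move.
Any other label has its point $p$ on the left or right edge and keeps it
there, since $p_y-1\in Y$. We may therefore use only labels with bottom
edge in $Y$, which leaves at most $n+1$ vertical positions for each point.

Now repeat the proof of Theorem~\ref{thm:main} with these labels, taking
$\lfloor p_y/2\rfloor$ as the row of $p$, $k=4t$ and $g=t^k$. Every label
of $p$ lies between the heights $p_y-1$ and $p_y+1$. Hence labels from
different strips do not overlap, and those from one strip lie in a
horizontal band of height~$2t$. Of the labels in a labeling of the strip
that meet a given vertical line, at most $2t$ extend to its left and at
most $2t$ to its right, so the thickness is at most~$k$.
Lemmas~\ref{lem:push} and~\ref{lem:sweep} apply as before, now with
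$N\le n(n+1)|M_g|$.
\end{proof}

\section{Open Problems}
The exponent in Theorem~\ref{thm:main} is exponential in $1/\eps$, as it
is in~\cite{EHJMW08}. In our proof this is due solely to the bound $t^k$
in Theorem~\ref{thm:int}. How far can that bound be lowered? And is there
a scheme, perhaps one that avoids listing the label positions in advance,
whose exponent is polynomial in $1/\eps$?

\end{document}
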